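# A short proof of unravelling in collaborative learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitaine et al. (NeurIPS 2024) showed that naive aggregation of data of privately known quality unravels: in every pure Nash equilibrium, the coalition is empty or consists of the worst agent alone. We prove this from one identity and two explicit deviations. The proof needs no formula for the contributions, no differentiation with respect to reports, and no determination of the equilibrium reports. It also justifies a step that the original proof only asserts, and it yields the exact set of pure equilibria.

## 1. Previous work and what is new

The unravelling theorem is Theorem 2 of Capitaine, Boursier, Scheid, Moulines, Jordan, El-Mhamdi and Durmus [1]. It is an analogue of Akerlof's market for lemons [2]. The only previous proof I know is the one in [1], which has four steps.

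1. At equilibrium, all contributors understate their types by the same amount.
2. A closed form for the contributions (their Corollary 1) is used to show that the sample weights are differentiable in the reports. The payoff is differentiated and then integrated, to conclude that every contributor reports the lowest possible type.
3. Hence there is only one contributor, and therefore only one member.
4. Step 2 is applied again to identify that member.

**What is new.** The proof below eliminates step 2, the technical part, together with the closed form on which it rests. We never ask how the weights respond to a report. An agent who understates strictly more than every other contributor profits *whatever the positive weights are*, and a single move puts an agent in that position.

Step 2 also presupposes that a small change of report leaves the set of contributors unchanged. The reason given in [1] is that the order of the reports is unchanged, but the cutoff depends on their values as well. We need this fact for only one agent and one direction, and we prove it.

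Identity (3), the averaging argument of step 1, observation (4), and the idea of letting the worst agent enter all come from [1]. They are reproved here, and no result of [1] is assumed.

One point of interpretation is unavoidable. The cutoff rule printed in [1] is circular and, read literally, has no solution at some profiles. Section 2 states the reading used here. The appendix, which the proof does not use, justifies this reading and shows that the argument also applies under any reading that supports the original proof.

## 2. The game and the theorem

### Payoffs

There are $J$ agents with types $\theta_1<\dots<\theta_J$ in $\Theta=[\theta_{\min},\theta_{\max}]$. A higher type means worse data. Suppose an agent draws $n\ge0$ samples and uses a model trained on $N$ samples of mean type $\vartheta$. Its utility is

$$-a\left(R^\star+2\left[\alpha(1+N)^{-\gamma}+\beta+\vartheta\right]\right)-cn ,$$

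where $a,c,\alpha,\beta,\gamma>0$ and $R^\star$ are constants. Sample sizes are real numbers. The two statistical assumptions of [1] enter the game only through this formula.

Each agent either stays out or joins the coalition $B$ and reports a type in $\Theta$. An outsider trains alone on

$$n^\circ=(2a\gamma\alpha/c)^{1/(1+\gamma)}-1$$

samples, where $n^\circ>0$ is a standing assumption of [1]. A member $j$ supplies the $n_j$ samples requested of it and receives the model trained on all $N=\sum_{k\in B}n_k$ samples.

We measure everything in units of samples. Put $x_j=(2a/c)\theta_j$, and let $r_j\in I=(2a/c)\Theta$ be the report on the same scale. Write

$$\langle y\rangle=\frac1N\sum_{k\in B}n_ky_k,\qquad A(N)=n^\circ+\frac{2a\alpha}{c}\left[(1+n^\circ)^{-\gamma}-(1+N)^{-\gamma}\right].$$

The function $A$ is continuous, increasing, bounded and strictly concave on $[0,\infty)$. Since $A(n^\circ)=n^\circ$ and $A'(n^\circ)=1$, its only fixed point is $n^\circ$.

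An agent's *gain* is its utility minus its outside utility, divided by $c$. Outsiders gain $0$, and a member gains

$$g_j=A(N)+x_j-\langle x\rangle-n_j. \tag{1}$$

### The contribution scheme

The aggregator believes the reports and makes each contributor's participation constraint bind. Call an allocation *tight on* a nonempty set $S\subseteq B$ if it is positive on $S$, zero elsewhere, and satisfies

$$0=A(N)+r_j-\langle r\rangle-n_j\qquad(j\in S). \tag{2}$$

A coalition of $b$ members has the sample target

$$M_b=(1+n^\circ)\,b^{1/(1+\gamma)}-1$$

(see [1, Appendix A]). Call $S$ *sufficient* if some allocation tight on $S$ has total at least $M_b$.

The aggregator lists the members by increasing report and takes the shortest sufficient prefix $C$ of the list. It requests an allocation that is tight on $C$ and has total at least $M_b$. The agents in $C$ are the *contributors*. As in the proof in [1], they are exactly the members who supply a positive amount. Ties in the list, and the choice among allocations, may be resolved arbitrarily, even discontinuously.

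As in [1], we assume that the aggregator applies this scheme.

> **Theorem (unravelling).**
> (i) The game has a pure Nash equilibrium.
> (ii) In every pure Nash equilibrium, $B=\varnothing$ or $B=\{J\}$.

## 3. Proof

> **Lemma.** Suppose there are at least two contributors and their reports are distinct. If the highest reporter $w\in C$ lowers its report while remaining strictly the highest in $C$, then $C$ does not change.

*Proof.* The set $C$ is still a prefix. The shorter prefixes do not contain $w$, so they are unaffected and remain insufficient. It remains to show that $C$ is still sufficient.

If $n_j-r_j$ is constant on $C$, its value is $\langle n\rangle-\langle r\rangle$. So condition (2) on $C$ is equivalent to

$$n_j-r_j\ \text{ is constant on }C,\qquad\text{and}\qquad \frac1N\sum_{j\in C}n_j^2=A(N). \tag{$*$}$$

Let $w$ lower its report by $h$, and start from the old allocation $n$. Take $h$ samples from $w$ and share them equally among all of $C$, including $w$. This preserves the total and restores the first condition in $(*)$ for the new reports. Since $n_w-n_j=r_w-r_j>h$ for the other $j\in C$, all entries stay positive, and the sum of squares changes by

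$$\frac h{|C|}\sum_{j\in C\setminus\{w\}}\bigl[h-2(n_w-n_j)\bigr]<0 .$$

The left side of the second condition is now smaller than the right side. Add a common amount $s\ge0$ to every entry in $C$, which preserves the first condition. The left side is at least $s$ and the right side is bounded, so by continuity they are equal for some $s$. The resulting allocation is tight on $C$, and its total is at least the old total. ∎

**Proof of the theorem.** Let $d_j=x_j-r_j$ be member $j$'s understatement. Subtracting (2) from (1) gives

$$g_j=d_j-\langle d\rangle\qquad(j\in C). \tag{3}$$

For a single contributor, (2) says $N=A(N)$, that is, $N=n^\circ$. This meets the target $M_b$ only when $b=1$. Hence

$$|B|\ge2\ \Longrightarrow\ |C|\ge2. \tag{4}$$

(i) By (3), an agent who joins alone gains $0$. So the profile in which everyone stays out is an equilibrium.

(ii) Take an equilibrium with $B\neq\varnothing$. Contributors are free to leave, so by (3) none has $d_j$ below the average $\langle d\rangle$. The weights are positive, so all contributors have the same $d_j$ and gain $0$.

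Suppose $|B|\ge2$. By (4) there are at least two contributors. Their types are distinct and their understatements are equal, so their reports are distinct. Let the highest reporter $w\in C$ lower its report as in the Lemma. The contributors stay the same, and $w$ now understates strictly more than each of the others. By (3) its gain becomes positive, a contradiction.

So $B=\{j\}$ for some $j$. If $j\ne J$, let agent $J$ join and copy $j$'s report. Both contribute by (4), and $d_J-d_j=x_J-x_j>0$. By (3), agent $J$ gains a positive amount, again a contradiction. ∎

## 4. All pure equilibria

The same identity shows that both outcomes in the theorem occur, and determines exactly when.

> **Corollary.** For $J\ge2$, the pure equilibria are exactly the profile with $B=\varnothing$ and the profiles with $B=\{J\}$ in which agent $J$ reports a type of at most $\theta_{\min}+\theta_J-\theta_{J-1}$.

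*Proof.* Let $B=\{J\}$. Every action of agent $J$ gives it gain $0$. By (3) and (4), an entrant $j$ profits exactly when $d_j>d_J$. The largest understatement available to an entrant is $x_{J-1}-\min I$. So the profile is an equilibrium exactly when $x_{J-1}-\min I\le x_J-r_J$. ∎

## Appendix. Remarks on the definition of the scheme

These remarks concern the definition of the game. Sections 3 and 4 do not use them. We use the fact that $A'(M_b)=1/b$.

### A. The argument does not depend on our reading

The proof of the theorem uses three facts about the scheme:

- the contributors satisfy (2);
- implication (4) holds;
- when contributors' reports are distinct, a small decrease of the highest one leaves $C$ unchanged.

The proof in [1] uses all three, the last for every contributor, and it uses differentiability of the weights as well. So under any reading of the scheme that supports the original proof, the proof of the theorem in Section 3 applies, and the Lemma can then be omitted.

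### B. Where the scheme is defined

*If the reports of the members lie within $n^\circ$ of each other, then $B$ is sufficient.*

This is clear for $b=1$. For $b\ge2$, put $M=M_b$. Concavity gives $n^\circ=A(n^\circ)\le A(M)-(M-n^\circ)/b$, that is,

$$bA(M)\ge M+(b-1)n^\circ. \tag{5}$$

Set $n_j=A(M)-(\max_{k\in B}r_k-r_j)$. These entries are positive because $A(M)>n^\circ$, and their total $N$ is at least $M$ by (5). Also, $\frac1N\sum_j n_j^2\le A(M)\le A(N)$. Adding a common amount, as in the Lemma, gives a tight allocation.

The scheme is therefore defined at every profile when $I$ has length at most $n^\circ$. This condition is also implicit in [1, Section 4.2].

For longer intervals, some profiles may have no sufficient prefix, so the scheme cannot be applied there. Assign the members arbitrary payoffs at such profiles. Then (i) still holds, and (ii) holds for every equilibrium at which the scheme is applied. Indeed, leaving always gives gain $0$, and our other deviations lead to profiles where the scheme is defined: lowering a report by the Lemma, and joining alone or copying a lone member by the claim above. Thus no bound on the range of types is needed.

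### C. Why the printed rule needs a reading

In Section 3 of [1], the cutoff is the least $\ell$ for which the first $\ell$ caps $A(N)+r_j-\langle r\rangle$ sum to at least the target. We evaluate these caps at an allocation in which those $\ell$ agents contribute. The printed formula evaluates them at the final allocation, which itself depends on the cutoff. The surrounding text also treats the total as exactly equal to the target. Both of these conventions fail already for two members with equal reports.

To see this, put $M=M_2$. An allocation tight on both members has the form $(\nu,\nu)$, where $\nu$ is a root of the concave function $f(\nu)=A(2\nu)-\nu$. We have $f(n^\circ/2)=n^\circ/2>0$. Since $A'$ is convex, the midpoint inequality for its integral gives

$$A(2M)>A(2M-n^\circ)\ge n^\circ+2(M-n^\circ)A'(M)=M .$$

So $f(M)>0$, and $f$ is positive on $[n^\circ/2,M]$. Any root with $2\nu\ge M$ therefore has $\nu>M$. In particular, the total cannot equal $M$.

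The literal rule also has no solution here. With cutoff two, the first cap $\nu$ alone exceeds the target, so the cutoff should be one. With cutoff one, the first cap is $n^\circ<M$, so the cutoff should not be one.

One might instead keep the total equal to the target and give up (2), taking the formula of [1, Corollary 1] as the definition. For two contributors this is $n_j=M/2+r_j-(r_1+r_2)/2$. But then the theorem is false. Take $J=2$, let $I$ have length less than $n^\circ$, and let both agents report $\min I$. By (1) and (5), each gains at least $(n^\circ-(x_2-x_1))/2>0$. Raising a report by $h$ costs $h/2$ extra samples and lowers $\langle x\rangle$ by at most $(x_2-x_1)h/(2M)<h/2$. So the grand coalition is an equilibrium.

The binding constraints (2), on which the proof in [1] also rests, are therefore the part of the definition that must be kept.
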